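\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\End}{\mathrm{End}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title[The cut locus of free, step two Carnot groups]{The cut locus of free, step two Carnot groups\\ of arbitrary rank}
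\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cut locus of the free, step two Carnot group $\G_k$ for every number $k$ of generators. It is the semi-algebraic set $C_k$ of codimension $2$ introduced by Rizzi and Serres, who asked whether this equality holds for $k\geq 4$. The cut time of every geodesic is the first positive zero of an explicit determinant.

We also describe all minimizing geodesics. Any two of them with the same endpoints differ by a rotation, as Brockett stated without proof in 1982.

The proof joins two minimizers by a segment in a linear space of matrices. Along this segment a Krylov determinant is log-concave, and this is incompatible with Stieltjes' extremal property of the zeros of Laguerre polynomials unless the two minimizers are congruent.
\end{abstract}

\maketitle

\section{Introduction}

A sub-Riemannian manifold carries a bracket-generating distribution with a scalar product, and the distance $d$ between two points is the least length of a curve that joins them and is tangent to the distribution (see \cite{ABB}). A \emph{geodesic} is a non-constant, locally minimizing curve $\gamma$ of constant speed. Its \emph{cut time} is
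\[
t_{\cut}(\gamma):=\sup\{t>0 \mid \gamma|_{[0,t]} \text{ is minimizing}\}.
\]
The \emph{cut locus} $\Cut_q$ consists of the points $\gamma(t_{\cut}(\gamma))$, where $\gamma$ ranges over the maximal geodesics from $q$ with finite cut time. To know the geodesics and their cut times is to know all shortest paths, and hence the distance.

Every Carnot group of step two and rank $k$ is a quotient of the free one, $\G_k$. Finding the shortest paths of $\G_k$ means finding the shortest curves in $\R^k$ with given endpoints and given signed areas in all coordinate planes. This problem goes back to Gaveau \cite{Gaveau} and Brockett \cite{Brockett}. For $k=2$ it is Dido's problem. For $k=3$ the cut locus was found by Myasnichenko \cite{Mya02} and by Montanari and Morbidelli \cite{MM17}; see also \cite{Li,LZ21,LMZ}.

The shapes conjectured for general $k$ in \cite{Mya02,Mya06,MM17} were disproved by Rizzi and Serres \cite{RS}. They used the action of $\mathrm{O}(k)$ to produce a larger set $C_k$ of cut points, and left open whether there are any others. In rank four, Montanari and Morbidelli \cite{MM25} split the equation of conjugate points into two factors and related one of them to $C_4$; they record the equality $\Cut_0(\G_k)=C_k$ as an open conjecture. Li and Zhang \cite{LZ} give a minimax formula for the distance on any step two group. It characterizes the smooth points of $d^2$ by the uniqueness and non-degeneracy of a minimax point, but does not decide when these hold.

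\subsection{Summary of the results}

We prove the conjecture in every rank (Theorem~\ref{t:cut}). Writing points of $\G_k$ as pairs $(x,Y)$ of a vector and a skew-symmetric matrix, the result is
\[
\Cut_0(\G_k)=C_k=\big\{(x,Y)\ \big|\ \ran Y\not\subset \spn\{x,Yx,Y^2x,\dots\}\big\}.
\]
A geodesic that spans $\R^k$ is minimizing exactly up to the first positive zero of
\[
t\mapsto \det\big(x(t),\,Y(t)x(t),\dots,Y(t)^{k-1}x(t)\big),
\]
and every other geodesic is of this kind in a subgroup of lower rank.

This follows from a description of all shortest paths. Those ending at a given point, whether or not it is a cut point, form one orbit of an explicit group of rotations (Theorem~\ref{t:unique}). As further consequences, the cut locus has codimension $2$, the squared distance is real-analytic precisely outside $\overline{C}_k$, and the cut time of a non-abnormal geodesic is its first conjugate time (Corollary~\ref{c:main}).

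The proof never estimates the Jacobian of the exponential map. In Fourier coefficients the problem depends on the sequence of frequencies $1,2,3,\dots$. We replace it with a finite sequence and encode a minimizer by two matrices and a vector, subject to equations that are \emph{linear} once the endpoint is fixed. The second variation is linear in the same variables. Hence a certain determinant has only real zeros along the line through two minimizers, and it is log-concave between them. After adding some elementary terms, its logarithm depends only on the frequencies and on some weights, and is the electrostatic energy studied by Stieltjes. The integers are a limit of maximizers of this energy. So both ends of the segment are almost maxima of an almost concave function, which forces the two minimizers to be congruent.

The ingredients are classical: L\'evy's expansion of the area \cite{Levy}, the log-concavity of hyperbolic polynomials \cite{Garding}, and the theorem of Stieltjes \cite[\S 6.7]{Szego}. We prove what we need of each.

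\section{Free step 2 Carnot groups of rank k}

We view $\wedge^2\R^k$ as the space of skew-symmetric matrices, with $v\wedge w=vw^T-wv^T$ and $\langle\Omega,Y\rangle=\frac12\tr(\Omega^TY)$. Thus $\langle\Omega,v\wedge w\rangle=\langle v,\Omega w\rangle$. The superscript $T$ never includes complex conjugation. The group $\G_k$ is $\R^k\oplus\wedge^2\R^k$ with the law $(x,Y)\star(x',Y')=(x+x',Y+Y'+\frac12x\wedge x')$. Horizontal curves from the origin are the solutions of
\[
\dot x=u,\qquad \dot Y=\tfrac12\, x\wedge u,\qquad (x(0),Y(0))=(0,0),
\]
and their length is $\int|u|$. We take controls $u\in L^2([0,2\pi],\R^k)$ and write $\End(u)=(x(u),Y(u))$ for the endpoint. A \emph{minimizer} is a control of least $L^2$ norm among those with the same endpoint. Minimizers exist, and they are the controls of the shortest paths of constant speed. For $\theta\in\mathrm{O}(k)$, the endpoint of $\theta u$ is $(\theta x,\theta Y\theta^T)$.

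\subsection{Minimizers}

The \emph{span} of a control is the smallest subspace containing almost all its values. Set
\[
E(x,Y):=\R x+\ran Y .
\]
For a subspace $E\subset\R^k$, let $\G(E)=E\oplus\wedge^2E$. Projecting controls orthogonally onto $E$ shows that $\G(E)$ is isometrically embedded in $\G_k$.

\begin{lemma}\label{l:min}
The span of a minimizer $u$ with endpoint $(x,Y)$ is $E(x,Y)$. If it has dimension at least $k-1$, there is a unique pair $(p,\Omega)\in\R^k\oplus\wedge^2\R^k$ such that $u(t)=e^{-t\Omega}p$, and
\begin{equation}\label{eq:second}
\int_0^{2\pi}|w|^2\,dt-2\langle\Omega,Y(w)\rangle\geq0\qquad\text{for all } w\in\ker d_u\End .
\end{equation}
\end{lemma}
\begin{proof}
The span contains $E(x,Y)$. The projection of $u$ onto $E(x,Y)$ has the same endpoint, so by minimality it equals $u$. Now let $w=\dot\xi$ with $\xi(0)=\xi(2\pi)=0$. The derivative of $\langle\Omega,Y(\cdot)\rangle$ at $u$ in the direction $w$ is $\int\langle\xi,\Omega u\rangle$. It vanishes for all such $w$ only if $\Omega u\equiv0$. A skew-symmetric matrix that vanishes on a hyperplane is zero, so $\End$ is a submersion at $u$. By the Lagrange rule, $u$ is critical for $\frac12\int|u|^2-\langle\Omega,Y(u)\rangle$ among the controls with $\int u=x$, for a unique $\Omega$. This says that $\dot u=-\Omega u$, and \eqref{eq:second} is the second order necessary condition.
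\end{proof}

Applying the lemma in $\G(E(x,Y))$, we see that every minimizer has the form $e^{-t\Omega}p$. In particular geodesics are real-analytic and extend to $[0,+\infty)$.

\subsection{Fourier coefficients}\label{s:fourier}

For a control $u$ with endpoint $(x,Y)$ and $m\geq1$, put
\[
v_m=\int_0^{2\pi}u(t)(1-\cos mt)\,dt,\qquad s_m=\int_0^{2\pi}u(t)\sin mt\,dt .
\]
Then $u=\frac{x}{2\pi}+\frac1\pi\sum_m\big((x-v_m)\cos mt+s_m\sin mt\big)$. Write $x(t)=\frac{t}{2\pi}x+\beta(t)$. We have $Y=\frac12\int\beta\wedge\dot\beta+\frac1{2\pi}(\int\beta)\wedge x$, and Parseval's identity gives
\begin{equation}\label{eq:levy}
\pi\int_0^{2\pi}|u|^2dt=\frac{|x|^2}{2}+\sum_{m}\big(|x-v_m|^2+|s_m|^2\big),\qquad
\pi Y=\sum_{m}\frac{s_m\wedge v_m}{m}.
\end{equation}
The functions $\sin mt$ and $1-\cos mt$ span a dense subspace of $H^1_0(0,2\pi)$. Testing against them,
\begin{equation}\label{eq:weak}
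\dot u=-\Omega u\quad\Longleftrightarrow\quad ms_m=\Omega v_m\ \text{ and }\ m(x-v_m)=\Omega s_m\ \text{ for all } m .
\end{equation}

Let now $u(t)=e^{-t\Omega}p$ have span $\R^k$. Then $u(\pi)$ is a cyclic vector for $\Omega$, and
\begin{equation}\label{eq:split}
\R^k=E_+\oplus E_-,\qquad E_+=\spn\{\Omega^{2j}u(\pi)\}_{j\geq0},\quad E_-=\spn\{\Omega^{2j+1}u(\pi)\}_{j\geq0},
\end{equation}
is an orthogonal splitting with $\dim E_+=\lceil k/2\rceil$ and $\dim E_-=\lfloor k/2\rfloor$. If $J=\pm1$ on $E_\pm$, then $u(2\pi-t)=Ju(t)$. Hence $x,v_m\in E_+$ and $s_m\in E_-$, and both $\Omega$ and $Y$ exchange $E_+$ and $E_-$. The $v_m$ span $E_+$, because $v_m\to x$.

We will need the same equations with other frequencies.

\begin{definition}\label{d:sol}
Fix an orthogonal splitting $\R^k=E_+\oplus E_-$, a vector $x\in E_+$, and $Y\in\wedge^2\R^k$ exchanging $E_+$ and $E_-$. A \emph{solution} of length $N$ consists of \emph{frequencies} $0<\alpha_1<\dots<\alpha_N$, \emph{weights} $r_m>0$, vectors $v_m\in E_+$ spanning $E_+$, vectors $s_m\in E_-$, and a matrix $\Omega\in\wedge^2\R^k$ exchanging $E_+$ and $E_-$, such that
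\begin{equation}\label{eq:sol}
\alpha_ms_m=\Omega v_m,\qquad \alpha_m(r_mx-v_m)=\Omega s_m,\qquad \sum_m\frac{s_m\wedge v_m}{\alpha_m}=\pi Y .
\end{equation}
\end{definition}

A minimizer with span $\R^k$ is a solution of infinite length, with $\alpha_m=m$ and $r_m=1$. For any solution we set
\[
\lambda_m=\alpha_m^2,\qquad \Xi=\sum_m\frac{v_mv_m^T}{\lambda_m},\qquad W=\Omega|_{E_+},\qquad \Gamma=\pi Y|_{E_+}.
\]
Here $\Xi$ is a positive definite operator on $E_+$, while $W$ and $\Gamma$ map $E_+$ to $E_-$. If the first equation in \eqref{eq:sol} is used to define $s_m$, the other two become
\begin{equation}\label{eq:sol2}
(\lambda_m-W^TW)v_m=r_m\lambda_mx,\qquad \Gamma=W\Xi .
\end{equation}

\section{The conjectured cut locus}

Following \cite{RS}, let
\[
\mathscr{M}(x,Y):=\{\theta\in\mathrm{O}(k)\mid \theta x=x,\ \theta Y\theta^T=Y,\ \theta|_{\ker Y}=1\},
\]
and let $C_k$ be the set of points at which this group is non-trivial. The space $\ker Y$ is spanned by $E(x,Y)^\perp$ and the projection of $x$ onto $\ker Y$. Thus $\mathscr{M}(x,Y)$ is the stabilizer of $(x,Y)$ in the orthogonal group of $E(x,Y)$. It is shown in \cite[Section 4]{RS} that $\mathscr{M}(x,Y)$ is a product of unitary groups, and that $C_k$ is semi-algebraic of codimension $2$. We use these two facts only in Corollary~\ref{c:main}.

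\begin{lemma}\label{l:krylov}
$(x,Y)\notin C_k$ if and only if $\spn\{Y^jx\}_{j\geq0}=E(x,Y)$.
\end{lemma}
\begin{proof}
Elements of $\mathscr{M}(x,Y)$ fix every $Y^jx$. Conversely, the orthogonal complement $F$ of $\spn\{Y^jx\}$ in $E(x,Y)$ is $Y$-invariant, and the map equal to $-1$ on $F$ and to $1$ on $F^\perp$ belongs to $\mathscr{M}(x,Y)$.
\end{proof}

The following results hold for all $k\geq2$.

\begin{theorem}\label{t:unique}
For every $(x,Y)\in\G_k$, the group $\mathscr{M}(x,Y)$ acts freely and transitively on the minimizers with endpoint $(x,Y)$.
\end{theorem}

\begin{theorem}\label{t:cut}
We have $\Cut_0(\G_k)=C_k$. Moreover, let $\gamma(t)=(x(t),Y(t))$ be the geodesic with control $e^{-t\Omega}p$, where $p\neq0$, and let $\nu=\dim\spn\{\Omega^jp\}_{j\geq0}$. Then
\[
t_{\cut}(\gamma)=\inf\{t>0\mid x(t),\,Y(t)x(t),\dots,Y(t)^{\nu-1}x(t)\text{ are linearly dependent}\}.
\]
\end{theorem}

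\begin{corollary}\label{c:main}
The cut locus of $\G_k$ is semi-algebraic of codimension $2$. The squared distance from the origin is real-analytic on $\G_k\setminus\overline{C}_k$, and it is not differentiable at any point of $C_k$. If a geodesic is not abnormal, that is if $\nu\geq k-1$, its cut time equals its first conjugate time.
\end{corollary}

\section{The second variation}

Only the variations that break the splitting $E_+\oplus E_-$ will be used. Given a solution, consider square-summable sequences $z=(a_m,b_m)_m$, where $a_m\in E_-$ is a variation of $v_m$ and $b_m\in E_+$ is a variation of $s_m$. Define
\begin{equation}\label{eq:Q}
Q(z)=\sum_m\Big(|a_m|^2+|b_m|^2+\frac{2}{\alpha_m}\langle a_m,\Omega b_m\rangle\Big),\qquad
\mathcal{C}(z)=\sum_m\frac{b_m\wedge v_m+s_m\wedge a_m}{\alpha_m}.
\end{equation}
The map $\mathcal C$ takes values in $\wedge^2E_+\oplus\wedge^2E_-$. An element $z\in\ker\mathcal C$ lies in the radical of $Q|_{\ker\mathcal C}$ if and only if there is a multiplier $\Omega'\in\wedge^2E_+\oplus\wedge^2E_-$ with
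\begin{equation}\label{eq:jacobi}
\alpha_mb_m=\Omega a_m+\Omega'v_m,\qquad -\alpha_ma_m=\Omega b_m+\Omega's_m\qquad\text{for all }m .
\end{equation}
Let $\mathfrak s$ be the space of $X\in\wedge^2\R^k$ that exchange $E_+$ and $E_-$ and satisfy $Xx=0$ and $[X,Y]=0$. For $X\in\mathfrak s$ put $z_X=(Xv_m,Xs_m)_m$. Then $\mathcal C(z_X)=\pi[X,Y]=0$, and \eqref{eq:jacobi} holds with $\Omega'=[X,\Omega]$. So $X\mapsto z_X$ maps $\mathfrak s$ into the radical, and it is injective because the $v_m$ span $E_+$.

\begin{definition}
A solution is \emph{stable} if $Q\geq0$ on $\ker\mathcal C$, with equality only at the vectors $z_X$, $X\in\mathfrak s$.
\end{definition}

\begin{prop}\label{p:stable}
A minimizer with span $\R^k$ is a stable solution.
\end{prop}
\begin{proof}
Associate with $z$ the control $w=\frac1\pi\sum_m(-a_m\cos mt+b_m\sin mt)$. By \eqref{eq:levy}, $\mathcal C(z)=0$ means $w\in\ker d_u\End$, and $Q(z)$ is $\pi$ times the left-hand side of \eqref{eq:second}. Hence $Q\geq0$ on $\ker\mathcal C$.

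If $z\in\ker\mathcal C$ and $Q(z)=0$, then $z$ satisfies \eqref{eq:jacobi}. These equations are the linearization of \eqref{eq:weak}, so
\begin{equation}\label{eq:jacobi2}
\dot w=-\Omega w-\Omega'u .
\end{equation}
Also $w(2\pi-t)=-Jw(t)$, so $w(\pi)\in E_-$. On the skew-symmetric matrices that exchange $E_+$ and $E_-$, consider the linear map
\[
X\mapsto([X,\Omega],Xu(\pi))\in(\wedge^2E_+\oplus\wedge^2E_-)\oplus E_- .
\]
It is injective, since $u(\pi)$ is cyclic for $\Omega$. With $n_\pm=\dim E_\pm$, the two spaces have dimensions $n_+n_-$ and $\binom{n_+}2+\binom{n_-}2+n_-$. These are equal because $n_+-n_-\in\{0,1\}$. Hence some $X$ has $[X,\Omega]=\Omega'$ and $Xu(\pi)=w(\pi)$. Then $Xu$ solves \eqref{eq:jacobi2} and agrees with $w$ at $t=\pi$, so $w=Xu$. Finally $d_u\End(w)=0$ gives $Xx=0$ and $[X,Y]=0$. Thus $X\in\mathfrak s$ and $z=z_X$.
\end{proof}

\section{Finitely many frequencies}

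For distinct $\lambda_1,\dots,\lambda_N>0$ and non-zero real $r_1,\dots,r_N$, define
\begin{equation}\label{eq:S}
S_N(\lambda,r)=\sum_{m<l}\log|\lambda_l-\lambda_m|+\sum_m\Big(\frac34\log\lambda_m-\frac{\pi^2}{8N}\lambda_m+\log|r_m|-\frac{r_m^2}{2}\Big).
\end{equation}
The next lemma combines the theorem of Stieltjes with the Mehler--Heine formula for the Laguerre polynomials $L_N^{(1/2)}$, see \cite[\S\S 6.7, 8.1]{Szego}.

\begin{lemma}\label{l:stieltjes}
$S_N$ attains its maximum at a point with $r_m=1$ and $\lambda_m=\lambda_m^N$, where $\lambda^N_1<\dots<\lambda^N_N$. With the convention $1/\lambda_m^N=0$ for $m>N$,
\begin{equation}\label{eq:l1}
\lim_{N\to\infty}\ \sum_{m\geq1}\Big|\frac1{\lambda^N_m}-\frac1{m^2}\Big|=0 .
\end{equation}
\end{lemma}
\begin{proof}
$S_N$ tends to $-\infty$ at the boundary of its domain and at infinity, and $\log|r|-r^2/2$ is largest at $r=1$. At a maximum,
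\[
\sum_{l\neq m}\frac1{\lambda^N_m-\lambda^N_l}+\frac{3}{4\lambda^N_m}=\frac{\pi^2}{8N}.
\]
Let $y(\lambda)=\prod_m(1-\lambda/\lambda^N_m)$. Then $\lambda y''+(\frac32-\frac{\pi^2}{4N}\lambda)y'$ vanishes at the zeros of $y$, so it equals $-\frac{\pi^2}4y$ by comparison of leading coefficients. Solving for the coefficients,
\[
y(\lambda)=\sum_{j=0}^N\frac{(-\pi^2\lambda)^j}{(2j+1)!}\prod_{i=0}^{j-1}\Big(1-\frac iN\Big).
\]
This converges to $\sin(\pi\sqrt\lambda)/(\pi\sqrt\lambda)$ locally uniformly in $\C$. By Hurwitz's theorem, $\lambda^N_m\to m^2$ for each $m$. Moreover $\sum_m1/\lambda_m^N=-y'(0)=\pi^2/6=\sum_m1/m^2$, and \eqref{eq:l1} follows from Scheff\'e's lemma.
\end{proof}

\begin{prop}\label{p:approx}
Let $u$ be a minimizer with span $\R^k$. For all large $N$ there is a stable solution of length $N$, with the same $E_\pm$, $x$, $Y$, $\Omega$ and $\Xi$ as $u$, such that
\begin{equation}\label{eq:approx}
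S_N(\lambda,r)=\max S_N-o(1),\qquad \sum_{m=1}^Nv_mv_m^T=Nxx^T+O(1)\qquad\text{as }N\to\infty .
\end{equation}
\end{prop}
\begin{proof}
Fix an integer $M>\|\Omega\|$. For $m\leq M$ we keep $\lambda_m=m^2$, $r_m=1$ and the vectors $v_m,s_m$ of $u$. For $M<m\leq N$ we set
\[
\lambda_m=\lambda_m^N,\qquad v_m=r_m\lambda_m(\lambda_m-W^TW)^{-1}x,\qquad s_m=\Omega v_m/\alpha_m .
\]

\emph{Choice of the weights.} By \eqref{eq:sol2}, we have a solution provided that $\Xi$ is unchanged. Let $\mathcal R$ be the finite-dimensional space spanned by the functions $\lambda/((\lambda-\mu)(\lambda-\mu'))$, where $\mu,\mu'$ are eigenvalues of $W^TW$. Writing $\Xi$ in an eigenbasis of $W^TW$, we see that it is enough to have
\begin{equation}\label{eq:match}
\sum_{M<m\leq N}r_m^2\,\phi(\lambda^N_m)=\sum_{m>M}\phi(m^2)\qquad\text{for all }\phi\in\mathcal R .
\end{equation}
Each $\lambda\phi(\lambda)$ is bounded and continuous on $[M^2,\infty)$. So if all $r_m=1$, the difference between the two sides of \eqref{eq:match} tends to $0$, by \eqref{eq:l1}. A non-zero rational function has finitely many zeros. Hence there is a finite set $I$ of integers $m>M$ such that the evaluations at $m^2$, $m\in I$, form a basis of $\mathcal R^*$. The evaluations at $\lambda^N_m$, $m\in I$, converge to this basis. We can therefore solve \eqref{eq:match} with $r_m=1$ for $m\notin I$ and $r_m\to1$ for $m\in I$.

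\emph{Proof of \eqref{eq:approx}.} The point $(\lambda,r)$ differs from the maximum point of $S_N$ in a fixed finite number of coordinates, each by $o(1)$. For $m\leq M$, the terms $\log|\lambda_l-\lambda_m|$ with $l>M$ change in total by $O(|\lambda_m^N-m^2|\sum_l1/\lambda^N_l)=o(1)$. A bounded number of other terms change, each by $o(1)$. This gives the first estimate. The second follows from $v_m=r_mx+O(1/\lambda_m)$ and $\sum r_m^2=N+o(1)$.

\emph{Stability.} Let $Q,\mathcal C$ refer to $u$, and $Q_N,\mathcal C_N$ to the finite solution. We define the latter on infinite sequences by setting $1/\alpha_m=0$ and $v_m=s_m=0$ for $m>N$. This does not affect stability. By \eqref{eq:l1}, $(1/\alpha_m)_m\to(1/m)_m$ in $\ell^2$. The vectors $v_m,s_m$ are uniformly bounded and converge to those of $u$ for each $m$. Hence $Q_N\to Q$ and $\mathcal C_N\to\mathcal C$ in norm.

Let $Z$ be the radical of $Q|_{\ker\mathcal C}$. By Proposition~\ref{p:stable}, $\dim Z=\dim\mathfrak s$. We claim that $Q_N$ is positive definite on $\ker\mathcal C_N\cap Z^\perp$ for large $N$. Otherwise, along a subsequence, these spaces contain unit vectors $z_N$ with $Q_N(z_N)\leq0$ that converge weakly to some $z\in\ker\mathcal C\cap Z^\perp$. The form $Q-|\cdot|^2$ is compact, so $1+Q(z)-|z|^2\leq0$. Thus $z\neq0$ and $Q(z)\leq0$, which contradicts Proposition~\ref{p:stable}.

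So $Q_N$ is positive definite on a subspace of $\ker\mathcal C_N$ of codimension at most $\dim\mathfrak s$. Its radical contains the space of the vectors $z_X$ of the finite solution, which has dimension $\dim\mathfrak s$. The two subspaces are therefore complementary, and the solution is stable.
\end{proof}

\section{Uniqueness up to rotations}

Until Section~\ref{s:proof} we fix $E_\pm$, $x$ and $Y$ as in Definition~\ref{d:sol}, with $E(x,Y)=\R^k$. Then $\Gamma$ maps $E_+$ onto $E_-$. Let $n=\dim E_+$ and $P=\Gamma^T\Gamma$. For each eigenvalue $\sigma>0$ of $P$, let $E_\sigma$ be the eigenspace and $x_\sigma$ the projection of $x$ onto it. Fix an orthonormal basis of $E_\sigma$, whose first vector is $x_\sigma/|x_\sigma|$ if $x_\sigma\neq0$.

Let $\mathscr{K}$ be the compact group of orthogonal maps of $\R^k$ that preserve $E_\pm$ and stabilize $(x,Y)$. It acts on stable solutions, without changing their frequencies or weights. Every orthogonal map $\rho$ of $E_+$ that commutes with $P$ and fixes $x$ extends to an element of $\mathscr K$, by the rule $\rho\Gamma=\Gamma\rho$.

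\subsection{Linear equations}

Consider a solution of finite length $N>n$. Let $\Lambda=\diag(\lambda_m)$, let $V$ be the $N\times n$ matrix with rows $v_m^T$, and let $\iota=\binom{1_n}{0}$ be the inclusion of $E_+\simeq\R^n$ in $\R^N$. Since $V^T\Lambda^{-1}V=\Xi$, we can complete $V$ to a square matrix $g=(V,V'')$ with $g^T\Lambda^{-1}g=\diag(\Xi,1_{N-n})$. We are free to multiply $V''$ on the right by an orthogonal matrix. Define
\begin{equation}\label{eq:ABq}
A=g^Tg,\qquad B=g^{-1}\Lambda g^{-T},\qquad q=g^Tr .
\end{equation}
A prime and a double prime will denote the first and second component of a vector in $\R^n\oplus\R^{N-n}$, and likewise the two diagonal blocks of a matrix. We have $B'=\Xi^{-1}$ and $A'=\sum v_mv_m^T$.

By \eqref{eq:sol2}, $W=\Gamma B'$ and $V=rx^T+\Lambda^{-1}VB'PB'$. Multiplying the last identity by $g^T$, and using $g^T\Lambda^{-1}V=\iota\,\Xi$, we obtain
\begin{equation}\label{eq:linear}
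B=\diag(B',1_{N-n}),\qquad A\iota=qx^T+\iota PB' .
\end{equation}
These conditions are affine in $(A,B,q)$, and they do not involve the frequencies or the weights.

The same happens for the second variation. Write the matrix with rows $a_m^T$ as $gH$, and the matrix with rows $b_m^T$ as $\Lambda^{1/2}g^{-T}K$. Then \eqref{eq:Q} becomes
\begin{gather}
Q(H,K)=\tr(H^TAH)+\tr(K^TBK)+2\tr(H^TKB'\Gamma^T),\label{eq:QHK}\\
\ker\mathcal C=\{(H,K)\mid \iota^TK\text{ and }\Gamma\iota^TH\text{ are symmetric}\}.\label{eq:CHK}
\end{gather}
For $X\in\mathfrak s$ and $X_+=X|_{E_+}$ we have
\begin{equation}\label{eq:zX}
z_X=(\iota X_+^T,\,-\iota\Gamma^TX_+),\qquad\text{where } X_+x=0\text{ and }\Gamma^TX_+\text{ is symmetric}.
\end{equation}
Finally, $BA=g^{-1}\Lambda g$ has simple spectrum, and $q^Tg^{-1}=r^T$ has no zero entry. Hence
\begin{equation}\label{eq:cyclic}
\text{no eigenvector } f\text{ of }BA\text{ satisfies } q^Tf=0 .
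\end{equation}

\subsection{Normal forms}

We say that a pair $(R,\zeta)$ is in \emph{Jacobi form} if $R$ is symmetric and tridiagonal with positive entries next to the diagonal, and $\zeta$ is a positive multiple of the first basis vector. If no eigenvector of a real symmetric matrix $R$ is orthogonal to $\zeta$, then orthonormalizing $\zeta,R\zeta,R^2\zeta,\dots$ gives a basis in which $(R,\zeta)$ is in Jacobi form.

Let $B_\sigma$ be the compression of $B'$ to $E_\sigma$, and let $q_\sigma$ be the projection of $q'$ onto $E_\sigma$. Put $\zeta_\sigma=x_\sigma$ if $x_\sigma\neq0$, and $\zeta_\sigma=q_\sigma$ otherwise.

\begin{lemma}\label{l:normal}
After acting on the solution by an element of $\mathscr K$, and for a suitable choice of $V''$, the pair $(A'',q'')$ and all the pairs $(B_\sigma,\zeta_\sigma)$ are in Jacobi form.
\end{lemma}
\begin{proof}
By \eqref{eq:linear}, the upper right block of $A$ is $xq''^T$. If an eigenvector $f''$ of $A''$ were orthogonal to $q''$, then $(0,f'')$ would violate \eqref{eq:cyclic}. So we can choose $V''$ as required.

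Since $A'=q'x^T+PB'$ is symmetric,
\begin{equation}\label{eq:comm}
PB'-B'P=xq'^T-q'x^T .
\end{equation}
Compressing to $E_\sigma$ gives $x_\sigma\wedge q_\sigma=0$, so both vectors are multiples of $\zeta_\sigma$. Suppose that an eigenvector $f'\in E_\sigma$ of $B_\sigma$ is orthogonal to $\zeta_\sigma$, hence to $x$ and $q'$. By \eqref{eq:comm}, $B'f'\in E_\sigma$, so $B'f'=bf'$ for some $b$. Then \eqref{eq:linear} gives $BA\iota f'=\sigma b^2\iota f'$, which contradicts \eqref{eq:cyclic}. Thus an orthogonal map of $E_\sigma$ fixing $x_\sigma$ puts $(B_\sigma,\zeta_\sigma)$ in Jacobi form. These maps, together with the identity on $\ker P$, define an element of $\mathscr K$. Its action does not change $(A'',q'')$.
\end{proof}

We call $(A,B,q)$ \emph{normalized} if the conclusion of Lemma~\ref{l:normal} holds.

\subsection{A log-concave determinant}

Define
\[
D(A,B,q)=\det\big(q,\,ABq,\dots,(AB)^{N-1}q\big).
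\]

\begin{prop}\label{p:concave}
Let $(A_0,B_0,q_0)$ and $(A_1,B_1,q_1)$ be the normalized triples of two stable solutions of length $N$, possibly with different frequencies and weights. Let
\[
(A_\tau,B_\tau,q_\tau)=(1-\tau)(A_0,B_0,q_0)+\tau(A_1,B_1,q_1).
\]
Then all zeros of the polynomial $\tau\mapsto D(A_\tau,B_\tau,q_\tau)$ lie in $\R\setminus[0,1]$. In particular, the logarithm of its absolute value is concave on $[0,1]$.
\end{prop}
\begin{proof}
Suppose that $D$ vanishes at $\tau\in\C$. The vectors annihilated by all the forms $q_\tau^T(B_\tau A_\tau)^j$ make up a non-zero subspace, which is invariant under $B_\tau A_\tau$. So there are $0\neq f\in\C^N$ and $\mu\in\C$ with
\[
B_\tau A_\tau f=\mu f,\qquad q_\tau^Tf=0 .
\]
By \eqref{eq:cyclic}, $\tau\neq0,1$. Assume for a contradiction that $\tau\notin\R$ or $0<\tau<1$. Then
\begin{equation}\label{eq:tau}
c_0,c_1\geq0\ \text{ and }\ (1-\tau)c_0+\tau c_1=0\qquad\Longrightarrow\qquad c_0=c_1=0 .
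\end{equation}
This has two consequences. First, $A_\tau$ and $B_\tau$ are invertible, because $A_i$ and $B_i$ are positive definite. Thus $\mu\neq0$. Second, let $(R_0,\zeta_0)$ and $(R_1,\zeta_1)$ be in Jacobi form. The first entry of $\zeta_\tau$ and the entries of $R_\tau$ next to the diagonal are non-zero, and therefore
\begin{equation}\label{eq:jacform}
\text{no eigenvector } h\text{ of } R_\tau\text{ satisfies }\zeta_\tau^Th=0 .
\end{equation}

From now on we omit the subscript $\tau$ from $A$, $B$ and $q$. The matrices are complex symmetric and \eqref{eq:linear} still holds. If $f'=0$, then $A''f''=\mu f''$ and $q''^Tf''=0$, which contradicts \eqref{eq:jacform}. So $f'\neq0$. Put $e=Af$. Transposing \eqref{eq:linear}, and using $Be=\mu f$, we get
\begin{equation}\label{eq:ef}
e'=B'Pf',\qquad B'e'=\mu f' .
\end{equation}
In particular $e'$, $Pf'$ and $\Gamma f'$ are non-zero. Define
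\[
z=(H,K),\qquad H=f\,(\Gamma f')^T,\qquad K=-\mu^{-1}e\,e'^T .
\]
By \eqref{eq:CHK}, $z$ belongs to the complexification of $\ker\mathcal C$. By \eqref{eq:ef},
\[
AH+KB'\Gamma^T=e\,(\Gamma f'-\mu^{-1}\Gamma B'e')^T=0,\qquad BK+H\Gamma B'=f\,(B'Pf'-e')^T=0 .
\]
This says that $z$ is in the kernel of the complex bilinear form $(1-\tau)Q_0+\tau Q_1$, where $Q_i$ is \eqref{eq:QHK} for the $i$-th solution. Pairing $z$ with $\bar z$,
\[
(1-\tau)Q_0(z,\bar z)+\tau Q_1(z,\bar z)=0 .
\]
By stability $Q_i(z,\bar z)=Q_i(\operatorname{Re}z)+Q_i(\operatorname{Im}z)\geq0$, so both numbers vanish by \eqref{eq:tau}. By stability again, $z=z_X$ for some $X\in\mathfrak s\otimes\C$.

We now compare with \eqref{eq:zX}. The first component gives $f=\iota f'$ and $X_+=\Gamma f'f'^T$. Hence $q'^Tf'=0$ and $x^Tf'=0$. The matrix $\Gamma^TX_+=(Pf')f'^T$ is symmetric, so $Pf'=\sigma f'$ for some eigenvalue $\sigma>0$ of $P$. The second component gives $e'e'^T=\mu\sigma f'f'^T$, so $e'=\sigma B'f'$ is a multiple of $f'$. Thus $f'\in E_\sigma\otimes\C$ is an eigenvector of $B_\sigma$ with $\zeta_\sigma^Tf'=0$. This contradicts \eqref{eq:jacform}.
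\end{proof}

\subsection{Proof of Theorem~\ref{t:unique}}\label{s:proof}

By Lemma~\ref{l:min} we may replace $\R^k$ with $E(x,Y)$. Then $\mathscr M(x,Y)$ is the whole stabilizer of $(x,Y)$, and every minimizer has span $\R^k$, so the action is free. If $Y=0$, the only minimizer is the constant control. Let then $Y\neq0$, and let $u_0,u_1$ be two minimizers.

\emph{Step 1. We may assume that the splittings \eqref{eq:split} of $u_0$ and $u_1$ coincide.} Call them $E^0_\pm$ and $E^1_\pm$. Let $F$ be an eigenspace of $Y^2$. It is compatible with both splittings, and the projection $x_F$ of $x$ onto $F$ lies in $E_+^0\cap E_+^1$. If $F=\ker Y$, then $F=\R x_F$, and we take the identity on $F$. Otherwise $F$ is the orthogonal sum of $F\cap E^i_+$ and $Y(F\cap E^i_+)$. We choose an isometry $F\cap E^1_+\to F\cap E^0_+$ fixing $x_F$, and extend it to $F$ so that it commutes with $Y$. Together these maps form an element of $\mathscr M(x,Y)$ taking $E^1_\pm$ to $E^0_\pm$, and we apply it to $u_1$.

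\emph{Step 2. We may assume that $\Xi_0=\Xi_1$.} For positive definite $N\times N$ matrices $A,B$ and a vector $q$ with $D(A,B,q)\neq0$, let
\[
\Phi(A,B,q)=\log|D|+\frac14\log\det A+\frac34\log\det B-\frac12\,q^TA^{-1}q-\frac{\pi^2}{8N}\tr(AB).
\]
By simultaneous diagonalization of $A$ and $B^{-1}$, any such triple has the form \eqref{eq:ABq} for some invertible $g$, positive diagonal $\Lambda$ and real $r$. Then $(AB)^jq=g^T\Lambda^jr$, and
\begin{gather*}
|D|=|\det g|\prod_m|r_m|\prod_{m<l}|\lambda_l-\lambda_m|,\qquad \det A=(\det g)^2,\qquad \det B=\frac{\prod_m\lambda_m}{(\det g)^2},\\
q^TA^{-1}q=\sum_mr_m^2,\qquad \tr(AB)=\sum_m\lambda_m .
\end{gather*}
The powers of $\det g$ cancel in $\Phi$, and we find
\begin{equation}\label{eq:PhiS}
\Phi(A,B,q)=S_N(\lambda,r)\leq\max S_N .
\end{equation}

Apply Proposition~\ref{p:approx} to $u_0$ and $u_1$. Normalize the two finite solutions by Lemma~\ref{l:normal}, using elements $\rho_0,\rho_1\in\mathscr K$ which may depend on $N$. Write $\Phi_\tau=\Phi(A_\tau,B_\tau,q_\tau)$. By \eqref{eq:approx} and \eqref{eq:PhiS},
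\begin{equation}\label{eq:upper}
\Phi_{1/2}-\tfrac12(\Phi_0+\Phi_1)\leq o(1).
\end{equation}
On the other hand, $\log|D|$ is concave along the segment by Proposition~\ref{p:concave}. The functions $\log\det A$ and $-q^TA^{-1}q=\min_h(h^TAh-2h^Tq)$ are concave as well. The two remaining terms of $\Phi$ can be computed exactly. Since $B_\tau=\diag(B'_\tau,1)$, we get
\begin{equation}\label{eq:lower}
\Phi_{1/2}-\tfrac12(\Phi_0+\Phi_1)\geq\frac34\,\delta(B_0',B_1')+\frac{\pi^2}{32N}\tr\big((A_1'-A_0')(B_1'-B_0')\big),
\end{equation}
where
\[
\delta(B_0',B_1')=\log\det\frac{B'_0+B'_1}{2}-\frac{\log\det B'_0+\log\det B_1'}{2}.
\]
The function $\delta$ is continuous and non-negative, and it vanishes only if $B'_0=B'_1$.

The matrices $B_i'=\rho_i\Xi_i^{-1}\rho_i^T$ are bounded as $N\to\infty$. Since $\rho_i$ fixes $x$, \eqref{eq:approx} gives $A'_i=Nxx^T+O(1)$, so $A_1'-A_0'$ is bounded too. Hence the last term of \eqref{eq:lower} tends to $0$, and \eqref{eq:upper} yields $\delta(B_0',B_1')\to0$. As $\mathscr K$ is compact, $\Xi_0=\rho\,\Xi_1\rho^T$ for some $\rho\in\mathscr K$. We replace $u_1$ with $\rho u_1$.

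\emph{Step 3. Conclusion.} The two minimizers now have the same $W=\Gamma\Xi^{-1}$, hence the same $\Omega$. Take an orthonormal eigenbasis $(\epsilon_j)$ of $W^TW$, with eigenvalues $\mu_j$, and denote components in this basis by the index $j$. By \eqref{eq:sol2}, both minimizers satisfy
\[
(m^2-\mu_j)\,v_{m,j}=m^2x_j\qquad\text{for all } m\geq1 .
\]
If $\mu_j$ is not the square of a positive integer, this determines all the $v_{m,j}$. If $\mu_j=l^2$, then $x_j=0$ and $v_{m,j}=0$ for $m\neq l$, so $\Xi_{jj}=v_{l,j}^2/l^2$ determines $v_{l,j}$ up to sign. Let $\theta$ be $-1$ on the planes $\spn\{\epsilon_j,\Omega\epsilon_j\}$ for which the two signs differ, and $1$ on the orthogonal complement of their sum. These planes are mutually orthogonal, $\Omega$-invariant and orthogonal to $x$. So $\theta$ fixes $x$ and maps the coefficients $v_m$ and $s_m=\Omega v_m/m$ of $u_0$ to those of $u_1$. Thus $u_1=\theta u_0$. Since the endpoints agree, $\theta\in\mathscr M(x,Y)$. \qed

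\section{Cut locus and cut time}

Let $\exp(p,\Omega)$ be the endpoint of the control $e^{-t\Omega}p$ on $[0,2\pi]$.

\begin{lemma}\label{l:extend}
Every point of $\G_k\setminus\overline C_k$ is the endpoint of a unique minimizer. Its pair $(p,\Omega)$ is unique and depends continuously on the point, and the corresponding geodesic has cut time larger than $2\pi$.
\end{lemma}
\begin{proof}
If $\dim E(x,Y)\leq k-2$, take orthonormal vectors $e_1,e_2\perp E(x,Y)$. By Lemma~\ref{l:krylov}, $(x,Y+\varepsilon e_1\wedge e_2)\in C_k$ for all $\varepsilon\neq0$. Hence $\dim E(x,Y)\geq k-1$ outside $\overline C_k$, and the uniqueness statements follow from Theorem~\ref{t:unique} and Lemma~\ref{l:min}.

Let $u_j$ be minimizers whose endpoints converge to a point outside $\overline C_k$, and let $u$ be the minimizer for that point. The map $\End$ is weakly continuous and the distance is continuous. So every weak limit of the $u_j$ equals $u$ and the norms converge, which gives $u_j\to u$ in $L^2$. Now $u_j(t)=p_j-\Omega_jx_j(t)$, and $x_j(\cdot)\to x(\cdot)$ uniformly. The linear map $(p,\Omega)\mapsto p-\Omega x(\cdot)$ is injective, because the span of $u$ has codimension at most one. Hence $(p_j,\Omega_j)\to(p,\Omega)$.

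We have obtained a continuous injective map from the open set $\G_k\setminus\overline C_k$ to $\R^k\oplus\wedge^2\R^k$. By invariance of domain its image is open, so it contains $(1+\varepsilon)(p,\Omega)$ for small $\varepsilon>0$. This pair describes the same geodesic up to time $2\pi(1+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
Let $\gamma$ be minimizing on $[0,T]$. We claim that $T=t_{\cut}(\gamma)$ if and only if $\gamma(T)\in C_k$.

Suppose that $\gamma(T)\in C_k$. We repeat the argument of \cite{RS}. A rotation of $\gamma$ gives a different minimizing geodesic with the same endpoint. If $\gamma$ were minimizing beyond $T$, the rotated geodesic followed by the continuation of $\gamma$ would be minimizing, hence analytic, hence equal to $\gamma$. This is impossible.

Suppose that $\gamma(T)=(x,Y)\notin C_k$. By Lemma~\ref{l:min} and analyticity, $\gamma$ stays for all times in the isometrically embedded subgroup $\G(E(x,Y))$. If $E(x,Y)$ is a line, $\gamma$ is minimizing forever. Otherwise we may assume that $E(x,Y)=\R^k$. Then $x$ is cyclic for $Y$ by Lemma~\ref{l:krylov}. This is an open condition, so $(x,Y)\notin\overline C_k$. After rescaling time, Lemma~\ref{l:extend} gives $t_{\cut}(\gamma)>T$.

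The claim follows, and with it $\Cut_0(\G_k)=C_k$. For finite $t$ with $0<t\leq t_{\cut}(\gamma)$, the space $E(\gamma(t))$ has dimension $\nu$ by Lemma~\ref{l:min}. By Lemma~\ref{l:krylov}, the $\nu$ vectors in the statement are then dependent exactly when $\gamma(t)\in C_k$, that is when $t=t_{\cut}(\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The first statement follows from Theorem~\ref{t:cut} and \cite[Section 4]{RS}.

Let $\nu\geq k-1$ and $t_{\cut}(\gamma)>2\pi$. Jacobi's classical argument shows that $(p,\Omega)$ is a regular point of $\exp$. Indeed, a vector $(p',\Omega')$ in the kernel of $d\exp$ gives a solution $w\in\ker d_u\End$ of \eqref{eq:jacobi2} with $w(0)=p'$, and equality holds in \eqref{eq:second} for this $w$. Extend $w$ by zero to a longer interval on which $\gamma$ is minimizing. The extension is a null vector of the non-negative second variation there, so it solves an equation of the form \eqref{eq:jacobi2} and is analytic. Hence $w=0$, and then $p'=0$ and $\Omega'=0$.

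Together with Lemma~\ref{l:extend}, this shows that outside $\overline C_k$ the pair $(p,\Omega)$ is given locally by an analytic inverse of $\exp$. So $d^2=4\pi^2|p|^2$ is analytic there. It also shows that there is no conjugate time before the cut time. At the cut point, the group $\mathscr M(x,Y)$ has positive dimension and acts freely on the minimizers, so the cut time is a conjugate time.

Finally, every minimizer minimizes $2\pi\int|u|^2-d^2(0,\End(u))$ over all controls. If $d^2$ is differentiable at the endpoint, its differential therefore determines the final covector of the geodesic, and the minimizer is unique. This fails at every point of $C_k$.
\end{proof}

\section{Closing remarks and open problems}

\subsection{Brockett's statement}
As discussed in \cite[Section 6.1]{RS}, the third assertion of \cite[Thm.~2]{Brockett} says that two optimal controls with the same endpoint $(x,Y)$ are related by an orthogonal matrix commuting with $Y$, and no proof is given there. Theorem~\ref{t:unique} proves it. It also shows that the families of minimizers constructed in \cite{RS} are complete.

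\subsection{The role of the integers}
Proposition~\ref{p:concave} holds for arbitrary frequencies and weights. The specific form of the Gaveau--Brockett problem enters through Lemma~\ref{l:stieltjes}, which reflects the equilibrium identity $\sum_{l\geq1,\,l\neq m}(m^2-l^2)^{-1}=-3/(4m^2)$. This identity dictates the coefficient $3/4$ in $\Phi$, and invariance then dictates the coefficient $1/4$. The proof uses that both are positive.

\subsection{Heat kernel asymptotics}
In \cite[Section 5]{RS}, the dimension of $\mathscr M(x,Y)$ gives a lower bound for the small time heat kernel at the non-abnormal points of $C_k$. Theorem~\ref{t:unique} shows that no other minimizers contribute. For a matching upper bound one would also need the full second variation to be non-degenerate transversally to the orbit. Proposition~\ref{p:stable} gives this for the variations that break the splitting. We have not proved it for the others.

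\end{document}
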